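\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\SmAff}{\mathrm{SmAff}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\nis}{\mathrm{nis}}
\newcommand{\zar}{\mathrm{zar}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\LL}{\mathcal L}
\newcommand{\LA}{\mathcal L_{\A^1}}
\newcommand{\Lsmot}{\mathcal L_{\nis\text{-}\mathrm{smot}}}
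\newcommand{\Ltfsmot}{\mathcal L_{\tf\text{-}\mathrm{smot}}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}
\newcommand{\calY}{\mathcal Y}
\newcommand{\sh}{\mathbf a}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\fib}{fib}

\title[Stable motivic localisation over arbitrary base schemes]{Stable motivic localisation of $T$-spectra of sheaves and framed motives over arbitrary base schemes.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F42}
\keywords{stable motivic localisation, framed correspondences, trivial fibre topology, affine Nisnevich excision}

\begin{document}

\begin{abstract}
Over one-dimensional base schemes, Druzhinin decomposed the stable motivic localisation of a framed spectrum into its trivial fibre analogue followed by the Nisnevich localisation. We prove the decomposition in every dimension for all $T$-spectra of simplicial Nisnevich sheaves, with or without transfers. For these spectra the trivial fibre topology is not even needed: over any quasi-compact quasi-separated base, the $\A^1$-localisation followed by the $T$-stabilisation is already motivically local on affine schemes. For spectra of presheaves and for bi-spectra, the decomposition fails in every dimension greater than one, with any coefficients.
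\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The motivic homotopy groups of a spectrum $\calF$ over a scheme $S$ are read off from its stable motivic localisation $\Lsmot(\calF)$ \cite{MV,Ja}. The construction of this localisation alternates Nisnevich fibrant replacement, $\A^1$-localisation and looping infinitely many times, and one would like a shorter and more geometric procedure. Over an infinite perfect field, Garkusha and Panin \cite{GP}, following Voevodsky \cite{Vo}, showed that the localisation of the suspension spectrum of a smooth scheme $Y$ is
\begin{equation}\label{eq:GP}
\LL_\nis\,\Fr(-\times\Delta^\bullet,\Sigma^\infty_TY_+)^{\mathrm{gp}},\qquad T=\A^1/(\A^1-0).
\end{equation}
This formula forces the negative homotopy sheaves to vanish, so by Ayoub's example \cite{Ay} it cannot hold over all bases. The trivial fibre topology $\tf$ of Druzhinin, Kolderup and {\O}stv{\ae}r \cite{DKO} was designed to account for the missing classes. Druzhinin \cite[Theorem 1]{Dr}, see also \cite{DKO}, proved the decomposition
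\begin{equation}\label{eq:dec}
\Lsmot(\calF)\simeq\LL_\nis\Ltfsmot(\calF)
\end{equation}
for radditive quasi-stable framed $T$-spectra and bi-spectra. His base scheme is noetherian, separated, and subject to two conditions that are known in dimension at most one.

\subsection{The aim of the article.}

We determine what becomes of \eqref{eq:dec} over a general base. The answer depends on a point that plays no role in dimension one, namely whether $\calF$ is a $T$-spectrum of \emph{sheaves}. By a sheaf we mean, as in \cite{MV,GP}, a pointed simplicial presheaf that is a Nisnevich sheaf of sets in each simplicial degree. No homotopy descent is assumed. The spectra $\Fr(-,\Sigma_T^\infty Y_+)$ and $\mathrm{MGL}$ are examples, and every $T$-spectrum $\calG$ is motivically equivalent to its degree-wise sheafification $\sh\calG$. The two results compare as follows.

\medskip
\begin{center}
\begin{tabular}{|l|l|l|}
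\hline
&\cite[Theorem 1]{Dr}&Theorem \ref{th:main}\\ \hline
base scheme&noetherian, separated, $\dim\leq1$&quasi-compact, quasi-separated\\ \hline
replacement of the input&by a framed spectrum&by its sheafification\\ \hline
inner functor&$\LL_T\LL_{\A^1,\tf}$&$\LL_T\LA$\\ \hline
it is correct on&henselian local schemes&all affine schemes\\ \hline
outer functor&$\LL_\nis$&$\LL_\zar$\\ \hline
\end{tabular}
\end{center}

\subsection{Reduction to the $\A^1$-localisation.}

The spectrum $\LL_T\LA(\calF)$ has the terms
\[
\LL_T\LA(\calF)_m=\varinjlim_l\,\Omega_T^l\,\calF_{m+l}(-\times\Delta^\bullet),
\]
where $\Omega_TG(X)$ is the homotopy fibre of $G(X\times\A^1)\to G(X\times\Gm)$. No Grothendieck topology enters this expression.

\begin{theorem}\label{th:main}
Let $S$ be a quasi-compact quasi-separated scheme, and let $\calF$ be a $T$-spectrum of sheaves on $\Sm_S$.
\begin{enumerate}
\item The canonical morphism $\LL_T\LA(\calF)\to\Lsmot(\calF)$ is a level-wise equivalence on every affine scheme in $\Sm_S$. It induces a level-wise scheme-wise equivalence
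\[
\Lsmot(\calF)\simeq\LL_\zar\LL_T\LA(\calF).
\]
\item If $S$ is noetherian and separated, of any dimension, then \eqref{eq:dec} holds for $\calF$, and the functor $\LL_\nis$ in it does not change the values on affine schemes.
\item For an arbitrary $T$-spectrum $\calG$ of pointed simplicial presheaves,
\[
\Lsmot(\calG)\simeq\LL_\zar\LL_T\LA(\sh\calG).
\]
\end{enumerate}
\end{theorem}

\subsection{The $\infty$-categorical statement.}

Let $\SH_{\A^1}(\SmAff_S)$ be the $\infty$-category of $\A^1$-invariant $\Omega_T$-spectra of presheaves on smooth affine schemes. It is defined without topologies and without transfers. It takes the place of the $\tf$-local framed category in \cite[Theorem 2]{Dr}.

\begin{theorem}\label{th:cat}
For any quasi-compact quasi-separated $S$, restriction to affine schemes is a reflective embedding
\[
\SH_{\A^1,\nis}(S)\to\SH_{\A^1}(\SmAff_S).
\]
Its image consists of the objects presented by $T$-spectra of sheaves, and the reflection is induced by $\calG\mapsto\sh\calG$.
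\end{theorem}

\subsection{Formulas for $\infty$-loop spaces and homotopy groups.}

\begin{theorem}\label{th:loop}
Let $S$ be quasi-compact and quasi-separated. Let $Y\in\Sm_S$, let $Y^\circ\subset Y$ be a quasi-compact open subscheme, and put $\calY=Y_+/Y^\circ_+$. For every affine $X\in\Sm_S$,
\[
\Omega^\infty_T\Sigma^\infty_T\calY\,(X)\simeq\varinjlim_l\,\Omega^l_{S^1\wedge\Gm}\Fr(-\times\Delta^\bullet,\calY\wedge T^l)\,(X).
\]
The same holds with the correspondences $\Fr_0$ of level zero in place of $\Fr$.
\end{theorem}

This is the second formula of \cite[Theorem 3]{Dr}, with the $\tf$-localisation, the Nisnevich localisation and the conditions on $S$ removed.

Let $\pi_{i,j}(\calF)(X)$ be the group of morphisms $\Sigma^\infty_TX_+\wedge S^{i-j}\wedge\Gm^{\wedge j}\to\calF$ in $\SH_{\A^1,\nis}(S)$. For a presheaf $M$ of abelian groups, let $M_{-r}(X)\subset M(X\times\Gm^r)$ be the subgroup of elements that vanish whenever one of the $r$ coordinates is set equal to $1$.

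\begin{corollary}\label{cor:groups}
For $S$ and $\calF$ as in Theorem \ref{th:main}, an affine $X\in\Sm_S$, and all $i,j\in\ZZ$,
\[
\pi_{i,j}(\calF)(X)\cong\varinjlim_l\,\bigl(\pi_{i-j+l}\,\calF_l(-\times\Delta^\bullet)\bigr)_{-j-l}(X).
\]
\end{corollary}

Thus all stable motivic homotopy groups of $Y$, the negative ones included, are colimits of direct summands of ordinary homotopy groups of the simplicial sets $\Fr(X\times\Gm^r\times\Delta^\bullet,Y_+\wedge T^l)$.

\subsection{Necessity of the hypotheses.}

Theorem \ref{th:main}(2) extends neither to presheaves nor to bi-spectra, even in the presence of framed transfers.

\begin{theorem}\label{th:counter}
Let $S$ be a noetherian separated scheme of finite Krull dimension at least two. There is a radditive quasi-stable framed bi-spectrum $\calB$ of simplicial abelian Nisnevich sheaves such that \eqref{eq:dec} fails for $\calB\otimes^L\Lambda$, for every abelian group $\Lambda\neq0$. There is also a $T$-spectrum of framed presheaves with the same property.
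\end{theorem}

Together with \cite{Dr}, this shows that \eqref{eq:dec} holds for all framed spectra exactly when $\dim S\leq1$.

\subsection{Novelty and relation to earlier work.}

The proof of Theorem \ref{th:main} uses neither strict homotopy invariance nor a localisation theorem, and it is independent of the results of \cite{Dr,DKO}. It has two ingredients.
\begin{itemize}
\item In a $T$-spectrum of sheaves, a section can be multiplied by a tuple of functions $y$ as soon as it is defined near the zero locus of $y$, see Section \ref{sec:Phi}.
\item An \'etale neighbourhood of $\{f=0\}$ can be refined to one with equations $y=f\,r(y)$. The homotopy $y-tf\,r(y)$ then kills every obstruction to excision after finitely many suspensions, see Section \ref{sec:exc}.
\end{itemize}

The following earlier work should be credited.

1) The passage from excision on affine schemes to Nisnevich descent is due to Asok, Hoyois and Wendt \cite{AHW}, after Morel and Schlichting. In \cite{AHW2,AHW3} they prove unstable excision for the singular complexes of certain homogeneous spaces, including models of motivic spheres, over fields and some regular rings. Druzhinin and Sosnilo \cite{DS} replace the Nisnevich topology in the framed setting by the one generated by the Zariski and the trivial fibre topologies.

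2) The colimit $\LL_T\LA$ has the shape of the Bass construction in homotopy $K$-theory \cite{We,Ci}. The homotopy above is in the spirit of Quillen patching \cite{Qu} and of the proof of the gluing theorem in \cite{MV}. Proposition \ref{prop:Fr} is known \cite{GP,Dr,DKO}; we prove it for completeness.

3) The counterexample uses a surface singularity whose exceptional curve contains a loop. Such loops are also the source of $K_{-2}$ of normal surfaces \cite{We2}. The preprint \cite{DKO2} announces an extension of the results of \cite{DKO} to all finite-dimensional noetherian separated bases, keeping the $\tf$-localisation. It rests on an acyclicity statement that is incompatible with our example, see Remark \ref{rem:cousin}.

We do not prove that the colimits above stabilise, and we make no claim about \cite[Conjecture 1.1]{Dr}.

\section{Notation}

Unless stated otherwise, $S$ is quasi-compact and quasi-separated. We write $\Sm_S$ for the category of finitely presented smooth $S$-schemes, and $\SmAff_S$ for the full subcategory of affine schemes. A \emph{space} is a pointed simplicial presheaf on one of these categories. Quotients and smash products are formed in presheaves. Thus $T^k(X)$ is the set $\mathcal O(X)^k$ in which all tuples with an invertible entry are collapsed to the base point.

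A \emph{$T$-spectrum} is a sequence of spaces $\calF_n$ with maps $\sigma\colon\calF_n\wedge T\to\calF_{n+1}$. If all $\calF_n$ are sheaves, this is the same as a spectrum with respect to the quotient sheaf $\sh T$. Mapping spaces $\Map$, loop spaces, fibres and limits are derived with respect to scheme-wise equivalences, whereas $\uHom$ is the strict internal Hom.

\medskip
\begin{tabular}{l|l}
$\sh$&degree-wise Nisnevich sheafification;\\
$\LA G$&the diagonal of $G(-\times\Delta^\bullet)$;\\
$\LL_\tau$&localisation at the covering sieves of a topology $\tau$, level-wise on spectra;\\
$\LL_T$&the stabilisation, $\LL_T(\calF)_m=\varinjlim_l\Omega^l_T\calF_{m+l}$;\\
$\LL_{\tau\text{-}\mathrm{smot}}$&localisation onto $\A^1$-invariant $\tau$-local $\Omega_T$-spectra.
\end{tabular}
\medskip

An \emph{$\A^1$-equivalence} is a map that $\LA$ takes to a scheme-wise equivalence. We use the following standard facts, see \cite[\S 2.3]{MV} and \cite[\S 4]{AHW}. The class of $\A^1$-equivalences contains the $\A^1$-homotopy equivalences, and it is closed under smash products and under diagonals of simplicial objects. In the category of spaces with the $\A^1$-equivalences inverted, the sets of morphisms are
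\[
[H,G]=\pi_0\Map_*(H,\LA G),
\]
and $T$ is isomorphic to $S^1\wedge\Gm$.

Since $\Omega_T$ commutes with filtered colimits, $\LL_T$ is the localisation onto $\Omega_T$-spectra, cf.\ \cite[\S 2]{Ja}. It preserves $\A^1$-invariance, so $\LL_T\LA$ is the stable motivic localisation for the trivial topology.

The map $G\to\sh G$ is a Nisnevich local equivalence. Indeed, $\LL_\nis$ takes a presheaf of sets to its associated sheaf, and local equivalences are closed under geometric realisation.

An \emph{affine Nisnevich square} is a square in $\SmAff_S$ of the form
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
W=\Spec R'_f\ar[r]\ar[d]&V=\Spec R'\ar[d]\\
U=\Spec R_f\ar[r]&X=\Spec R,
}}
\end{equation}
where $f\in R$, the map $R\to R'$ is \'etale, and $R/fR\cong R'/fR'$. A space $G$ satisfies \emph{affine Nisnevich excision} if $G(\emptyset)$ is contractible and $G$ takes these squares to homotopy pullback squares.

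\begin{theorem}[{\cite[Proposition 2.3.2, Theorem 3.2.5 and \S 3.3]{AHW}}]\label{th:AHW}
Restriction to $\SmAff_S$ identifies Nisnevich local spaces on $\Sm_S$ with spaces on $\SmAff_S$ that satisfy affine Nisnevich excision, and the latter are exactly the Nisnevich local spaces on $\SmAff_S$. If a space $G$ on $\Sm_S$ satisfies affine Nisnevich excision, then $\LL_\zar G$ is Nisnevich local, and $G\to\LL_\zar G$ is an equivalence on affine schemes.
\end{theorem}

\section{Framed correspondences as a $T$-spectrum of sheaves.}

Let $\calY=Y_+/Y^\circ_+$ be as in Theorem \ref{th:loop}.

\begin{definition}[\cite{Vo,GP}]
An element of $\Fr_N(X,\calY\wedge T^n)$ consists of
\begin{itemize}
\item[(i)] a closed subset $Z\subset X\times\A^N$ that is finite over $X$;
\item[(ii)] a morphism $(g,\psi,\varphi)$ from an \'etale neighbourhood of $Z$ to $Y\times\A^n\times\A^N$, given up to shrinking the neighbourhood, such that $Z$ is the preimage of $(Y\setminus Y^\circ)\times0\times0$.
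\end{itemize}
Put $\Fr=\varinjlim_N\Fr_N$, where the transition map appends the new coordinate of $\A^{N+1}$ to $\varphi$.
\end{definition}

Voevodsky's lemma, proved over any base in \cite[Appendix A.1]{EHKSY}, states that
\begin{equation}\label{eq:Voev}
\Fr_N(-,\calY\wedge T^n)\cong\uHom\bigl(\PP^{\wedge N},\sh(\calY\wedge T^{n+N})\bigr),\qquad\PP^{\wedge N}=(\PP^1,\infty)^{\wedge N}.
\end{equation}
In particular these presheaves are sheaves, and so is their filtered colimit over $N$. Appending a function on $X$ to $\psi$ defines structure maps. We obtain $T$-spectra of sheaves $\Fr_N(-,\Sigma^\infty_T\calY)$ and $\Fr(-,\Sigma^\infty_T\calY)$, with $\Fr_0(-,\Sigma^\infty_T\calY)=\sh\Sigma^\infty_T\calY$.

\begin{proposition}\label{prop:Fr}
The morphism $\Sigma^\infty_T\calY\to\Fr(-,\Sigma^\infty_T\calY)$ is a stable motivic equivalence.
\end{proposition}

\begin{proof}
We use the permutation argument of \cite{GP}. Put $E=\Fr_0(-,\Sigma^\infty_T\calY)$ and $F=\Fr_N(-,\Sigma^\infty_T\calY)$. It suffices to show that $u\colon E\to F$ is a stable motivic equivalence for even $N$. We regard $E$ and $F$ as $\PP^1$-spectra through the motivic equivalence $\PP^{\wedge1}\to\sh T$.

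By \eqref{eq:Voev} there are evaluation maps $e\colon F_n\wedge\PP^{\wedge N}\to E_{n+N}$, and $e\circ(u\wedge\mathrm{id})$ is the $N$-fold structure map of $E$. The map $u\circ e$ and the $N$-fold structure map of $F$ are adjoint to two maps
\[
F_n\to\uHom(\PP^{\wedge N},F_{n+N})=\Fr_{2N}(-,\calY\wedge T^n).
\]
In coordinates $(p,q)$ on $\A^N\times\A^N$, they take $(g,\psi,\varphi)$ to
\[
\bigl(g(p),\psi(p),(\varphi(p),q)\bigr)\quad\text{and}\quad\bigl(g(q),\psi(q),(p,\varphi(q))\bigr)
\]
respectively. These differ by the transposition of two blocks of size $N$, applied both to the coordinates and to the last $2N$ functions. For even $N$ this transposition lies in $\mathrm{SL}_{2N}(\ZZ)$, so it is a product of elementary matrices. Hence the two maps are $\A^1$-homotopic.

Therefore $u$ and $e$ induce mutually inverse maps between the colimits over $l$ of the sets of motivic homotopy classes from $X_+\wedge S^i\wedge\PP^{\wedge l}$ to $E_{m+l}$ and to $F_{m+l}$. These colimits are the homotopy groups of $\Lsmot(E)_m(X)$ and $\Lsmot(F)_m(X)$.
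\end{proof}

\section{Suspension with henselian supports.}\label{sec:Phi}

In this section and the next one, all spaces are defined on $\SmAff_S$. A \emph{neighbourhood} of a closed subscheme $Z$ in $X\in\SmAff_S$ is an \'etale morphism $X'\to X$ with $X'$ affine and $X'\times_XZ\cong Z$. Neighbourhoods form a cofiltered category, and they are stable under base change. For a space $G$ we write $G(X^h_Z)=\varinjlim_{X'}G(X')$. For $y\in\mathcal O(X)^k$, let $Z(y)$ be the zero scheme of $y$.

\begin{definition}
For a space $G$ and $k\geq1$ put
\[
\Phi_k(G)(X)=\bigvee_{y\in\mathcal O(X)^k,\ Z(y)\neq\emptyset}G(X^h_{Z(y)}).
\]
We write $[y;g]$ for the simplex $g$ of the summand with index $y$, and we set $[y;g]=*$ if $Z(y)$ is empty. Pulling back $y$ and $g$ makes $\Phi_k(G)$ a space. There is a natural map
\[
\iota_G\colon G\wedge T^k\to\Phi_k(G),\qquad g\wedge y\mapsto[y;g].
\]
\end{definition}

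The map $\iota_G$ is well defined because $Z(y)$ is empty if some $y_i$ is invertible.

\begin{lemma}\label{lm:extend}
Every map from $G\wedge T^k$ to a sheaf factors through $\iota_G$.
\end{lemma}

\begin{proof}
We show that $\sh(\iota_G)$ is an isomorphism in each simplicial degree. For a neighbourhood $X'$ of $Z(y)$, consider the Nisnevich covering of $X$ by $X'$ and the principal open subschemes $X_{y_1},\dots,X_{y_k}$.

A section $[y;g]$ with $g\in G(X')$ restricts to $\iota_G(g\wedge y)$ on $X'$, and to $*$ on each $X_{y_i}$. So $\iota_G$ is locally surjective.

Let $g,g'\in G(X)$ and suppose that $[y;g]=[y';g']$. If this section is not the base point, then $y=y'$, and $g=g'$ on some neighbourhood $X'$. So $g\wedge y$ and $g'\wedge y'$ agree on the above covering. If it is the base point, then either $Z(y)=\emptyset$ and the $X_{y_i}$ cover $X$, or $g=*$ on some $X'$. In both cases $g\wedge y$ is locally the base point, and the same applies to $g'\wedge y'$. So $\iota_G$ is locally injective.
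\end{proof}

The reason for working with $\Phi_k(G)$ instead of $\sh(G\wedge T^k)$ is the following homotopy invariance.

\begin{lemma}\label{lm:invariant}
The functor $\Phi_k$ preserves $\A^1$-equivalences.
\end{lemma}

\begin{proof}
It preserves scheme-wise equivalences, because filtered colimits and wedges preserve weak equivalences of pointed simplicial sets.

An $\A^1$-homotopy $h\colon G\wedge\A^1_+\to G'$ induces the $\A^1$-homotopy
\[
\Phi_k(G)\wedge\A^1_+\to\Phi_k(G'),\qquad[y;g]\wedge t\mapsto[y;h(g\wedge t)].
\]
Hence $\Phi_k$ preserves $\A^1$-homotopy equivalences. This applies to the maps $G\to G(-\times\Delta^q)$. As $\Phi_k$ is computed separately in each simplicial degree, $\Phi_k(\LA G)$ is the diagonal of $[q]\mapsto\Phi_k(G(-\times\Delta^q))$. Thus $\Phi_k(G)\to\Phi_k(\LA G)$ is an $\A^1$-equivalence for every $G$.

If now $\alpha$ is an $\A^1$-equivalence, then $\Phi_k(\LA\alpha)$ is a scheme-wise equivalence, and so $\Phi_k(\alpha)$ is an $\A^1$-equivalence.
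\end{proof}

\section{Excision theorem}\label{sec:exc}

Fix a square \eqref{eq:square}. Let $\calR\subset X$ be the subpresheaf of morphisms that factor through $U$ or through $V$, and put $K=X_+/\calR_+$. We call a space \emph{additive} if it takes finite disjoint unions to products, up to equivalence.

\begin{lemma}\label{lm:sieve}
For an additive space $G$ there is a natural equivalence
\[
\Map_*(K,G)\simeq\fib\bigl(G(X)\to G(U)\times_{G(W)}G(V)\bigr).
\]
In particular, $\Map_*(K,-)$ commutes with filtered colimits of additive spaces.
\end{lemma}

\begin{proof}
Let $\calR_V$ and $\calR_W=\calR_V\cap U$ be the presheaf images of $V$ and $W$ in $X$. Then $\calR$ is the homotopy pushout of $U\leftarrow\calR_W\to\calR_V$. The presheaves $\calR_V$ and $\calR_W$ are scheme-wise equivalent to the \v Cech nerves $V^{\bullet+1}$ and $W^{\bullet+1}$, where the powers are taken over $X$.

Since $V\to X$ is \'etale and separated, the diagonal splits off: $V^{q+1}=V\amalg V'_q$. Since $V\to X$ is an isomorphism over $Z(f)$, the scheme $V'_q$ lies over $U$. Thus $W^{q+1}=W\amalg V'_q$. By additivity, the canonical map
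\[
G(V^{q+1})\to G(W^{q+1})\times_{G(W)}G(V)
\]
is an equivalence. Taking the limit over $[q]$ gives $\Map(\calR_V,G)\simeq\Map(\calR_W,G)\times_{G(W)}G(V)$. Hence $\Map(\calR,G)\simeq G(U)\times_{G(W)}G(V)$.
\end{proof}

\subsection{Equations for an \'etale neighbourhood}

\begin{lemma}\label{lm:equations}
There are $k\geq1$, polynomials $r_1,\dots,r_k\in R[y_1,\dots,y_k]$, and a homomorphism of $R$-algebras
\[
R'\to R[y_1,\dots,y_k]/(y_1-fr_1,\dots,y_k-fr_k).
\]
\end{lemma}

\begin{proof}
Choose generators $b_1,\dots,b_{k-1}$ of the $R$-algebra $R'$. After subtracting elements of $R$, we may assume that $b_i\in fR'$. Write $b_i=fr_i(b_1,\dots,b_{k-1})$. This gives a surjection
\[
R''=R[y_1,\dots,y_{k-1}]/(y_i-fr_i)_{i<k}\to R'.
\]
Its kernel $J$ is finitely generated, because $R'$ is finitely presented.

Both $R''/fR''$ and $R'/fR'$ equal $R/fR$. As $R'$ is flat over $R$, it follows that $J/fJ=0$. By Nakayama's lemma, $(1-fe)J=0$ for some $e\in R[y_1,\dots,y_{k-1}]$. So the map $R''\to R''[(1-fe)^{-1}]$ factors through $R'$.

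Put $r_k=e\cdot(1+y_k)$. Then $y_k-fr_k=(1+y_k)(1-fe)-1$, and therefore $R''[y_k]/(y_k-fr_k)\cong R''[(1-fe)^{-1}]$.
\end{proof}

\subsection{The $\A^1$-homotopy}

\begin{proposition}\label{prop:null}
Let $k$ be as in Lemma \ref{lm:equations}. For every space $H$, the map
\[
\iota_{K\wedge H}\colon K\wedge H\wedge T^k\to\Phi_k(K\wedge H)
\]
is $\A^1$-homotopic to the constant map.
\end{proposition}

\begin{proof}
Let $X_1\in\SmAff_S$. Take a morphism $x\colon X_1\to X$, a simplex $h$ of $H(X_1)$, and elements $y\in\mathcal O(X_1)^k$ and $t\in\mathcal O(X_1)$. Regard $f$ and the coefficients of $r=(r_1,\dots,r_k)$ as functions on $X_1$ by means of $x$. Put
\[
\theta(x,h,y,t)=[\,y-tf\,r(y)\,;\,x\wedge h\,]\in\Phi_k(K\wedge H)(X_1),
\]
and let $Z$ be the zero scheme of $y-tf\,r(y)$. The formula is natural in $X_1$ and in the simplicial degree. Its value is the base point if $h=*$. It is also the base point if $x$ belongs to $\calR$ on some neighbourhood of $Z$, and in particular if $x\in\calR(X_1)$.

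Suppose that some $y_i$ is invertible. On $Z$ we have $y_i=tf\,r_i(y)$, so $f$ is invertible on $Z$. Then $(X_1)_f$ is a neighbourhood of $Z$ on which $x$ factors through $U$, and $\theta(x,h,y,t)=*$. Thus $\theta$ defines a map
\[
K\wedge H\wedge T^k\wedge\A^1_+\to\Phi_k(K\wedge H).
\]
At $t=0$ it equals $\iota_{K\wedge H}$.

Let $t=1$. The functions $y$ satisfy $y=f\,r(y)$ on $Z$, so $x|_Z$ lifts to $V$ by Lemma \ref{lm:equations}. In other words, the affine \'etale morphism $V_1=X_1\times_XV\to X_1$ has a section over $Z$. The image of this section is open and closed in $V_1\times_{X_1}Z$. Inverting a function on $V_1$ that lifts the corresponding idempotent, we obtain a neighbourhood of $Z$ on which $x$ factors through $V$. Hence $\theta(x,h,y,1)=*$.
\end{proof}

\subsection{Excision for the stabilisation}

\begin{theorem}\label{th:exc}
Let $\calF$ be a $T$-spectrum of sheaves on $\SmAff_S$. Then every term of $\calN=\LL_T\LA(\calF)$ satisfies affine Nisnevich excision.
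\end{theorem}

\begin{proof}
Sheaves are additive, and additivity is preserved by $\LA$, by the loop functors and by filtered colimits. In particular, $\calN_m(\emptyset)$ is contractible.

Fix the square \eqref{eq:square} and $m\geq0$, and put $G=\Omega_\Gm\calN_{m+1}$. By Lemma \ref{lm:sieve}, for all $i\geq0$,
\begin{equation}\label{eq:colim}
\pi_i\Map_*(K,G)=\varinjlim_l\,[K\wedge H_l,\calF_{m+1+l}],\qquad H_l=S^i\wedge\Gm\wedge T^l.
\end{equation}
The transition maps are $\alpha\mapsto\sigma\circ(\alpha\wedge T)$.

Let $\alpha\in[K\wedge H_l,\calF_n]$, where $n=m+1+l$, and let $k$ be as in Lemma \ref{lm:equations}. Since $\calF_{n+k}$ is a sheaf, Lemma \ref{lm:extend} gives a map $\mu\colon\Phi_k(\calF_n)\to\calF_{n+k}$ such that $\mu\circ\iota_{\calF_n}$ is the iterated structure map $\sigma^k$. By Lemma \ref{lm:invariant}, the functor $\Phi_k$ and the transformation $\iota$ descend to the category of spaces with the $\A^1$-equivalences inverted. In that category we have the commutative diagram
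\[
\xymatrix@C=3.5em{
K\wedge H_l\wedge T^k\ar[r]^-{\alpha\wedge T^k}\ar[d]_{\iota}&\calF_n\wedge T^k\ar[d]_{\iota}\ar[dr]^{\sigma^k}&\\
\Phi_k(K\wedge H_l)\ar[r]^-{\Phi_k(\alpha)}&\Phi_k(\calF_n)\ar[r]^-{\mu}&\calF_{n+k}.
}
\]
The left vertical arrow is trivial by Proposition \ref{prop:null}. So $\alpha$ becomes trivial after $k$ transition maps, and the colimit \eqref{eq:colim} is a point.

By Lemma \ref{lm:sieve}, the map $G(X)\to G(U)\times_{G(W)}G(V)$ has contractible homotopy fibre over the base point. Hence it induces an equivalence of loop spaces, which means that $\Omega_{S^1}G$ takes \eqref{eq:square} to a homotopy pullback square. Finally, $\calN$ is an $\A^1$-invariant $\Omega_T$-spectrum, so $\Omega_{S^1}G\simeq\Omega_T\calN_{m+1}\simeq\calN_m$.
\end{proof}

\section{Counterexample to the decomposition for bi-spectra.}

\subsection{A line bundle over a singular surface}

Let $A$ be a noetherian local ring of dimension two, with residue field $\kappa$ and a system of parameters $x,y$. Put
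\begin{gather*}
B_A=A[z]/(xyz+x^4+y^4+z^4),\qquad P_A=\Spec B_A[t^{\pm1}],\\
V_A=\Spec B_A[t^{\pm1},w,(t+4x^4w^3)^{-1}]/(tw+1+t^4+x^4w^4).
\end{gather*}
The ring $B_A$ is local with residue field $\kappa$. The morphism $V_A\to P_A$ is \'etale, and it is an isomorphism over $x=0$. Let $V_A^\circ\subset V_A$ be the complement of the closed fibre. Let $U_A$ be the henselisation of $P_A$ at the generic point of its closed fibre. Its residue field is $\kappa(t)$, and $U_A\to P_A$ lifts uniquely to $V_A$.

In terms of $y'=y/x$ and $z'=z/x$, the equation of $B_A$ becomes
\begin{equation}\label{eq:chart}
y'z'+x(1+y'^4+z'^4)=0.
\end{equation}
Subtracting $x$ times the equation of $V_A$, we get
\begin{equation}\label{eq:factor}
(z'-xw)\bigl(t+x(z'^3+z'^2xw+z'x^2w^2+x^3w^3)\bigr)\equiv0\pmod{y'-t}.
\end{equation}
On $z'=xw$ the second factor equals the unit $t+4x^4w^3$. So the subscheme $\{y'=t,\ z'=xw\}$ of $V_A[1/x]$ is cut out, near each of its points, by the non-zero-divisor $y'-t$. This subscheme is closed in $V_A^\circ$, where it is defined by $y=tx$ and $z=x^2w$. It is therefore an effective Cartier divisor on $V_A^\circ$. Let $L_A$ be the associated line bundle.

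\begin{lemma}\label{lm:Pic}
Suppose that $A$ is complete and regular, with maximal ideal $(x,y)$. Then $B_A$ is a domain, and there is a homomorphism
\[
\delta\colon\Pic(U_A\otimes_A\Frac A)\to\ZZ\quad\text{with}\quad\delta(L_A)=\pm1.
\]
\end{lemma}

\begin{proof}
We omit the index $A$. Let $\widetilde S$ be the blow-up of $\Spec B$ at the closed point. Its exceptional divisor is the triangle $D=\{\xi_0\xi_1\xi_2=0\}\subset\PP^2_\kappa$. The chart $\xi_0\neq0$ is given by \eqref{eq:chart}, and the other two charts are symmetric. The scheme $\widetilde S$ is regular at the regular points of the Cartier divisor $D$. It is regular at the nodes as well, because there the linear term of \eqref{eq:chart} is $x$. All closed points of $\widetilde S$ lie on the connected curve $D$, so $\widetilde S$ is regular and integral. As $B$ is free over $A$, it is a domain. Let $F$ be its fraction field.

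The scheme $\widetilde U=U\times_{\Spec B}\widetilde S$ is regular, and its generic fibre over $\widetilde S$ is $U_F=U\otimes_A\Frac A$. So $\Pic(U_F)$ is the quotient of $\Pic(\widetilde U)$ by the prime divisors that do not dominate $\widetilde S$. By flatness, each of these is a component of the preimage of a prime divisor $C\subset\widetilde S$.

We claim that this preimage is integral. If $C\subset D$, it is the line $C_{\kappa(t)}$. Otherwise $C$ is finite over $\Spec B$, so $C=\Spec O$ for a complete local domain $O$ of dimension one. The normalisation $O'$ of $O$ is a discrete valuation ring whose residue field $\kappa'$ is finite over $\kappa$. The ring $O'\otimes_B\mathcal O(U)$ is normal, being ind-smooth over $O'$. It is local, because it is finite over $\mathcal O(U)$ and $\kappa'\otimes_\kappa\kappa(t)$ is a field. Hence it is a domain, and so is its subring $O\otimes_B\mathcal O(U)$. This proves the claim.

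Thus $\Pic(U_F)=\Pic(\widetilde U)/\Pic(\widetilde S)$. For every field extension $E$ of $\kappa$ there is a natural exact sequence $0\to E^\times\to\Pic(D_E)\to\ZZ^3\to0$. We define $\delta$ as the composite
\[
\Pic(\widetilde U)/\Pic(\widetilde S)\to\Pic(D_{\kappa(t)})/\Pic(D)\cong\kappa(t)^\times/\kappa^\times\xrightarrow{\ \mathrm{ord}_{t=0}\ }\ZZ.
\]

The closed subscheme $\{\xi_1=t\xi_0,\ \xi_2=xw\xi_0\}$ of $V\times_{\Spec B}\widetilde S$ lies in the chart $\xi_0\neq0$. It is a Cartier divisor by \eqref{eq:factor}, and it extends the divisor that defines $L$. Its restriction to $D_{\kappa(t)}$ is the point $[1:t:0]$. On the line $\xi_2=0$, the function $(\xi_1-t\xi_0)/(\xi_1-\xi_0)$ has the divisor $[1:t:0]-[1:1:0]$, and it takes the values $t$ and $1$ at the two nodes. So the class of $L$ in $\kappa(t)^\times/\kappa^\times$ is $t^{\pm1}$.
\end{proof}

\subsection{The bi-spectrum}

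Let $S$ be as in Theorem \ref{th:counter}. Choose a point $s\in S$ and a quotient $A_0$ of $\mathcal O_{S,s}$ that is a domain of dimension two. Let $\eta\in S$ be the generic point of $\Spec A_0$. Choose a system of parameters $x,y\in A_0$, with $x=p$ if $A_0$ has mixed characteristic $(0,p)$.

Let $A$ be the henselisation of $A_0$. Let $A_2$ be a two-dimensional quotient of the completion of $A_0$ by a minimal prime. The map $A_0\to A_2$ is injective, because completion is flat. By Cohen's structure theorem, $A_2$ is finite over a complete regular local subring $A_1$ that has the same residue field and has the maximal ideal $(x,y)$.

By Lemma \ref{lm:Pic}, the polynomial $z^4+xyz+x^4+y^4$ is irreducible over $\Frac A_1$. Its derivative is non-zero, so its discriminant is non-zero in $A_2$, and hence in $A_0$. Therefore $\eta'=\Spec(B_{A_0}\otimes_{A_0}\Frac A_0)$ is finite \'etale over $\eta$. For $X\in\Sm_S$ and $n\geq0$ put
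\[
M_n(X)=\mathbf K^{\mathrm M}_n(X\times_S\eta'),
\]
where $\mathbf K^{\mathrm M}_n$ is the unramified Milnor $K$-theory sheaf. Note that $\mathbf K^{\mathrm M}_1=\Gm$.

\begin{proposition}\label{prop:H2}
The group $\varinjlim_XH^2_\nis(X\times\Gm,M_1)$, where $X$ runs over the Nisnevich neighbourhoods of $s$ in $S$, has $\ZZ$ as a direct summand.
\end{proposition}

\begin{proof}
Let $j\colon(P_A)_\eta\to P_A$ be the fibre over $\eta$. The scheme $P_A$ is finite over $S^h_s\times\Gm$, and finite direct images are exact in the Nisnevich topology. So the group in question is $H^2_\nis(P_A,j_*\Gm)$.

The scheme $(P_A)_\eta$ is a finite disjoint union of copies of $\Gm$ over fields. Its Nisnevich cohomology with coefficients in $\Gm$ vanishes in degrees one and two. The Leray spectral sequence then gives
\[
H^2_\nis(P_A,j_*\Gm)\cong Q(P_A),\qquad Q=R^1j_*\Gm.
\]
Here $Q$ is the sheaf associated with $X'\mapsto\Pic(X'_\eta)$. The bundle $L_A$ defines a section of $Q$ over $V_A$. This section vanishes on $V_A^\circ$, since $L_A$ is locally trivial there. It glues with the zero section on the complement of the closed fibre of $P_A$, which gives an element $\gamma\in Q(P_A)$.

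We have $U_{A_2}=U_{A_1}\otimes_{A_1}A_2$. Consider the composite
\[
Q(P_A)\to\Pic((U_A)_\eta)\to\Pic(U_{A_2}\otimes_{A_2}\Frac A_2)\to\Pic(U_{A_1}\otimes_{A_1}\Frac A_1)\xrightarrow{\ \delta\ }\ZZ
\]
of the map to the stalk, the pullback, the norm, and $\delta$. Both $L_A$ and $L_{A_1}$ pull back to $L_{A_2}$. So $\gamma$ is mapped to $\pm[\Frac A_2:\Frac A_1]\neq0$. The image of the composite is thus infinite cyclic, and it splits off.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
The sheaves $\mathbf K^{\mathrm M}_n$ form a homotopy module over the prime field \cite{Mo}. Hence, over any field, they are the homotopy presheaves $\pi_{-n,-n}$ of a motivic spectrum. It follows that the $M_n$ are $\A^1$-invariant radditive quasi-stable framed Nisnevich sheaves on $\Sm_S$, with $(M_{n+1})_{-1}\cong M_n$.

Let $\calB$ be the bi-spectrum of Eilenberg--Mac Lane spaces $\calB_{i,n}=M_n\otimes\widetilde\ZZ[S^i]$. We represent $\calB^\Lambda=\calB\otimes^L\Lambda$ by the tensor product with a free simplicial resolution of $\Lambda$. Then $\calB^\Lambda$ is an $\A^1$-invariant $\Omega$-bi-spectrum. It is $\tf$-local, because every $\tf$-square has a pair of parallel isomorphisms after base change to $\eta$. So $\Ltfsmot(\calB^\Lambda)\simeq\calB^\Lambda$.

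If \eqref{eq:dec} held for $\calB^\Lambda$, we would have
\begin{equation}\label{eq:false}
\LL_\nis\calB^\Lambda_{2,0}\simeq\Omega_\Gm\LL_\nis\calB^\Lambda_{2,1}.
\end{equation}
On connected components this gives
\[
H^2_\nis(X\times\Gm,M_1\otimes^L\Lambda)\cong H^2_\nis(X,(M_1\oplus M_0)\otimes^L\Lambda).
\]
Pass to the colimit over the Nisnevich neighbourhoods $X$ of $s$. The right side becomes zero. Nisnevich cohomology commutes with direct sums, and hence with $\otimes^L\Lambda$. So by Proposition \ref{prop:H2} and the universal coefficient formula, the left side contains $\Lambda$. This is a contradiction.

Since $T$ is $\A^1$-equivalent to $S^1\wedge\Gm$, the $\A^1$-invariant spaces $\calB^\Lambda_{n+2,n}$ form, up to scheme-wise equivalence, a $\tf$-local $\Omega_T$-spectrum of framed presheaves. The decomposition \eqref{eq:dec} for this spectrum would again imply \eqref{eq:false}.
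\end{proof}

\begin{remark}\label{rem:cousin}
The scheme $(U_A)_\eta$ is the base change to $\eta'$ of an essentially smooth henselian local $S$-scheme, and we have shown that its Picard group is non-zero. So condition (2) of \cite[\S 1.6]{Dr} fails for the framed presheaf $\Pic(-\times_S\eta')$ whenever $\dim S\geq2$. The acyclicity of Cousin complexes on the fibres of essentially smooth local schemes, announced in \cite{DKO2} for bases of any finite dimension, would also force this group to vanish. Hence it cannot hold in that generality.
\end{remark}

\section{Computation of the stable motivic localisation.}

We call a morphism of spaces on $\Sm_S$ an \emph{affine equivalence} if it is an equivalence on every affine scheme. For spectra this is understood level-wise. The properties of this class that we need are proved in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{th:main}]
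(1) Put $\calN=\LL_T\LA(\calF)$ and $E=\LL_\zar\calN$. By Theorems \ref{th:exc} and \ref{th:AHW}, the spaces $E_m$ are Nisnevich local, and $\calN\to E$ is an affine equivalence. If $X$ is affine, then so are $X\times\A^1$ and $X\times\Gm$. Hence the maps
\[
E_m\to E_m(-\times\A^1),\qquad E_m\to\Omega_TE_{m+1}
\]
are affine equivalences between Zariski local spaces. By Lemma \ref{lm:affine}(1) they are scheme-wise equivalences. So $E$ is stably motivically local. Since $\calF\to\calN\to E$ is a stable motivic equivalence, $E\simeq\Lsmot(\calF)$.

(2) Apply $\Ltfsmot$ to the affine equivalence $\calN\to E$. We have $\Ltfsmot(\calN)\simeq\Ltfsmot(\calF)$. We also have $\Ltfsmot(E)\simeq E$, because the $\tf$-topology is coarser than the Nisnevich one. By Lemma \ref{lm:affine}(2), the map $\Ltfsmot(\calF)\to E$ is an affine equivalence. By Lemma \ref{lm:affine}(1), it becomes a scheme-wise equivalence after applying $\LL_\nis$.

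(3) The map $\calG\to\sh\calG$ is a level-wise Nisnevich local equivalence, so the claim follows from (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cat}]
By Theorem \ref{th:AHW}, restriction identifies $\SH_{\A^1,\nis}(S)$ with the full subcategory of level-wise Nisnevich local objects of $\SH_{\A^1}(\SmAff_S)$. Let $\calG$ be a $T$-spectrum on $\SmAff_S$. By Theorem \ref{th:exc}, the target of
\[
\LL_T\LA(\calG)\to\LL_T\LA(\sh\calG)
\]
lies in this subcategory. Since $\calG\to\sh\calG$ is a level-wise Nisnevich local equivalence, the morphism induces an equivalence on mapping spaces into every object of the subcategory. So it is the reflection. In particular, every object of the subcategory is presented by a $T$-spectrum of sheaves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:loop}]
By Proposition \ref{prop:Fr}, both $\Fr(-,\Sigma^\infty_T\calY)$ and $\Fr_0(-,\Sigma^\infty_T\calY)=\sh\Sigma^\infty_T\calY$ are $T$-spectra of sheaves that are stably motivically equivalent to $\Sigma^\infty_T\calY$. Apply Theorem \ref{th:main}(1) at level zero, and use that $\Omega_T\simeq\Omega_{S^1\wedge\Gm}$ on $\A^1$-invariant spaces.
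\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
Choose $m\geq0$ with $i-j+m\geq2$ and $j+m\geq0$, and put $H=X_+\wedge S^{i-j+m}\wedge\Gm^{\wedge(j+m)}$. This space is a finite homotopy colimit of affine schemes. So Theorem \ref{th:main}(1) gives
\[
\pi_{i,j}(\calF)(X)=[H,\LL_T\LA(\calF)_m]=\varinjlim_{l\geq m}\,[H\wedge T^{l-m},\calF_l].
\]
Replace $T$ by $S^1\wedge\Gm$. The unit section splits the projection $X\times\Gm\to X$, so the term with index $l$ is $(\pi_{i-j+l}\LA\calF_l)_{-j-l}(X)$.
\end{proof}

\begin{remark}
Theorem \ref{th:main} also computes the localisation of an arbitrary bi-spectrum $\calB$. In $\SH_{\A^1,\nis}(S)$ it is the colimit of the objects $(S^1\wedge\Gm)^{\wedge-n}\wedge\Sigma^\infty_T\calB_{n,n}$, and $\Omega^\infty_T$ commutes with filtered colimits. Hence, on affine schemes, its $\infty$-loop space is
\[
\varinjlim_n\,\Omega^n_{S^1\wedge\Gm}\varinjlim_l\,\Omega_T^l\,\LA\,\sh(\calB_{n,n}\wedge T^l).
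\]
\end{remark}

\appendix

\section{Zariski and trivial fibre localisation on affine schemes.}\label{app}

Let us recall the definition from \cite{DKO} for a noetherian separated $S$. A \emph{$\tf$-square} is a Nisnevich square formed by an affine \'etale morphism $X'\to X$ and the open immersion $X\times_S(S-Z)\to X$. Here $Z\subset S$ is closed, and $X'\times_SZ\cong X\times_SZ$. These squares and the empty covering of $\emptyset$ generate the $\tf$-topology. As $\tf$-squares are stable under base change, every covering sieve contains a covering obtained by iterating them.

\begin{lemma}\label{lm:affine}
\begin{enumerate}
\item The functors $\LL_\zar$ and $\LL_\nis$ take affine equivalences to scheme-wise equivalences.
\item If $S$ is noetherian and separated, then $\Ltfsmot$ preserves affine equivalences.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=\zar$ in the first case and $\tau=\tf$ in the second. We claim that every $\tau$-covering sieve of an affine $X$ contains a $\tau$-covering by affine schemes that are \'etale over $X$. This is clear for $\tau=\zar$.

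Let $\tau=\tf$. Since $S$ is separated, the morphism $X\to S$ is affine. Hence each member $X''$ of a covering obtained by iterating $\tf$-squares is affine over an open subscheme $S''\subset S$. Cover $S''$ by affine open subschemes $S_1,\dots,S_r$. Their preimages in $X''$ are affine. They form a $\tf$-covering by induction on $r$, using the square defined by $X''\times_SS_1\to X''$ and $Z=S-(S_2\cup\dots\cup S_r)$. This proves the claim.

The functor $\LL_\tau$ is a transfinite iteration of $G\mapsto G^\dagger$, where $G^\dagger(X)$ is the colimit of $\Map(\calR,G)$ over the covering sieves $\calR$ of $X$ \cite[\S 6.2.2]{HTT}. For affine $X$, the sieves generated by coverings as in the claim are cofinal. For such a sieve, $\Map(\calR,G)$ is computed by a \v Cech nerve that consists of affine schemes. So $\LL_\tau$ preserves affine equivalences.

(1) An affine equivalence between Zariski local spaces is an equivalence on separated schemes, by descent along a finite affine open covering. It is then an equivalence on all schemes, because intersections of affine open subschemes are quasi-compact and separated. This proves the assertion for $\LL_\zar$. It follows for $\LL_\nis\simeq\LL_\nis\LL_\zar$.

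(2) The functor $\Ltfsmot$ is a transfinite iteration of $\LL_\tf$, $\LA$ and $\LL_T$. Each of these preserves affine equivalences, and so do filtered colimits.
\end{proof}

\end{document}
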